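\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\overset{w}{\longrightarrow}}

\title{Pivotal CLTs for Conditionally Centered Statistics\\ via a Leave-One-Out Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Deb's limit theorems for
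\[
N^{-1/2}\sum_{i=1}^N c_i\big(g(\si_i)-\E[g(\si_i)\mid\si_j,\,j\ne i]\big),
\]
where $(\si_1,\dots,\si_N)$ is a dependent random field and $g$ is bounded. We recover in full the studentized CLT, the convergence of all joint moments, and the \emph{Gaussian scale mixture} limit. The original argument expands the moments along decision trees. Ours removes one coordinate from the statistic in such a way that the studentizer appears exactly, and then applies Taylor's formula once. It uses only the first and second discrete differences of the conditional means, whereas the original hypothesis involves all orders, and it gives a rate of convergence. An example shows that the bound on second differences cannot be dropped.
\end{abstract}

\noindent\textbf{Keywords:} Conditional centering, Gaussian scale mixtures, pseudolikelihood, Stein's method.

\section{Introduction}\label{sec:intro}

Pseudolikelihood \cite{Besag} fits a random field through its one-site conditional laws, and so avoids the normalizing constant. Its score is a sum of \emph{conditionally centered} terms: each has mean zero given all the other sites. Jensen and K\"unsch \cite{JK} and Comets and Jan\v{z}ura \cite{CJ} showed that, for local interactions, this property can take the place of a mixing condition in the central limit theorem. Their results do not reach network models in which the number of neighbors of a site grows with the size of the system.

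To fix the setting, let $\B$ be a Polish space and let $\si=(\si_1,\dots,\si_N)$ have law $\PP_N$ on $\B^N$. Given a measurable $g:\B\to[-1,1]$ and real weights $c_1,\dots,c_N$, which may depend on $N$, put
\begin{equation}\label{eq:T}
T_N:=\frac1{\sqrt N}\sum_{i=1}^N c_i\big(g(\si_i)-t_i\big),\qquad t_i:=\E[g(\si_i)\mid\si_j,\,j\ne i].
\end{equation}
Deb \cite[Theorems 2.1 and 2.2]{Deb} replaced locality by a smoothness condition on the $t_i$ that allows dense interactions. Under that condition, $T_N$ is asymptotically a Gaussian scale mixture, and dividing it by an explicit random scale $\sqrt{U_N+V_N}$ gives a standard normal limit. These theorems underlie the results of \cite{Deb} on Ising models and exponential random graph models.

The proof in \cite{Deb}, the only one we know of, occupies five appendices. It truncates the weights, expands each joint moment of $(T_N,U_N,V_N)$ along a decision tree, bounds the nodes with a discrete Fa\`a di Bruno formula, and identifies the surviving leaves with matchings. Our purpose is to replace all of this by one identity and one estimate.

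\subsection{Main contributions}

1. \textbf{A short proof.} We prove both theorems at full strength (Theorems \ref{thm:pivot} and \ref{thm:mixture}). No truncation, subsequence argument, concentration inequality or combinatorial enumeration is needed, and no result of \cite{Deb} is used. The outside inputs are textbook facts: the Weierstrass theorem, the method of moments, and the bounds on the solution of Stein's equation.

2. \textbf{By-products of the proof.}
\begin{itemize}
\item \emph{Weaker hypotheses.} Only differences of $t_i$ of order one and two have to be controlled. Proposition \ref{prop:example} shows that order one alone is not enough.
\item \emph{A rate.} For bounded weights, the error in the studentized CLT for smooth test functions is $O(N^{-1/2})$, plus a multiple of the probability that $U_N+V_N$ falls below a fixed positive level.
\end{itemize}

\subsection{Organization}
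Section \ref{sec:main} states the theorems and compares them with earlier work. Section \ref{sec:smooth} discusses the smoothness assumption, and Section \ref{sec:overview} explains the idea of the proof and its sources. Appendix \ref{app:main} contains the entire proof of both theorems. Appendix \ref{app:aux} treats the example.

\section{Main result}\label{sec:main}

We first set up notation. Each $t_i$ is a fixed version of the conditional mean, that is, a measurable function $\B^N\to[-1,1]$ that does not depend on the $i$-th coordinate. Fix $b_0\in\B$. For a function $F$ on $\B^N$, let $F^i$ be the function obtained by setting the $i$-th argument equal to $b_0$, and let
\[
\De_iF:=F-F^i.
\]
We write $Z$ for a standard normal variable and $\wto$ for weak convergence. As in \cite{Deb}, define
\begin{equation}\label{eq:UV}
U_N:=\frac1N\sum_i c_i^2\big(g(\si_i)^2-t_i^2\big),\qquad
V_N:=\frac1N\sum_{i,j}c_ic_j\big(g(\si_i)-t_i\big)\big(t_j^i-t_j\big).
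\end{equation}
The terms of $V_N$ with $i=j$ vanish, because $t_i^i=t_i$.

\begin{Assumption}[Weights]\label{as:weights}
We have $\sup_N N^{-1}\sum_i c_i^2<\infty$ and $\eps_N:=N^{-1/2}\max_i|c_i|\to0$.
\end{Assumption}

\begin{Assumption}[First and second differences]\label{as:smooth}
There are deterministic non-negative arrays $Q_{N,2}$ and $Q_{N,3}$ such that, $\PP_N$-almost surely and for distinct indices,
\begin{equation}\label{eq:smooth}
|\De_it_j|\le Q_{N,2}(j,i),\qquad |\De_l\De_it_j|\le Q_{N,3}(j,i,l).
\end{equation}
When any one index of either array is held fixed, the sum over the remaining indices is bounded, uniformly in the fixed index and in $N$.
\end{Assumption}

Throughout, $K\ge1$ denotes a common bound for these sums and for $N^{-1}\sum_ic_i^2$.

\begin{theorem}\label{thm:pivot}
Let Assumptions \ref{as:weights} and \ref{as:smooth} hold, and let $\eta>0$. There is a constant $C$, depending only on $K$ and $\eta$, such that for all $N$, all $a\in(0,\eta]$ and all $\varphi\in C^1(\R)$ with $|\varphi|,|\varphi'|\le1$,
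\begin{equation}\label{eq:rate}
\bigg|\E\varphi\bigg(\frac{T_N}{\sqrt{(U_N+V_N)\vee a}}\bigg)-\E\varphi(Z)\bigg|
\le C\big(\eps_N+\PP_N(U_N+V_N<\eta)\big).
\end{equation}
In particular, if $\PP_N(U_N+V_N\ge\eta)\to1$, then for every positive sequence $a_N\to0$,
\[
\frac{T_N}{\sqrt{(U_N+V_N)\vee a_N}}\wto N(0,1).
\]
\end{theorem}

To describe the limit of $T_N$ itself, one more assumption is needed.

\begin{Assumption}[Convergence of the scale]\label{as:scale}
$(U_N,V_N)\wto(P_1,P_2)$ for some random vector $(P_1,P_2)$.
\end{Assumption}

\begin{theorem}\label{thm:mixture}
Let Assumptions \ref{as:weights}, \ref{as:smooth} and \ref{as:scale} hold. Then $P_1$ and $P_2$ are bounded, $P_1+P_2\ge0$ almost surely, and for all integers $k,k_1,k_2\ge0$,
\begin{equation}\label{eq:moments}
\E\big[T_N^kU_N^{k_1}V_N^{k_2}\big]\to m_{k,k_1,k_2}:=
\begin{cases}
0,&k\text{ odd},\\
1\cdot3\cdots(k-1)\,\E\big[(P_1+P_2)^{k/2}P_1^{k_1}P_2^{k_2}\big],&k\text{ even}.
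\end{cases}
\end{equation}
Moreover, with $Z$ independent of $(P_1,P_2)$,
\[
(T_N,U_N,V_N)\wto\big(\sqrt{P_1+P_2}\,Z,\;P_1,\;P_2\big),
\]
and the law of $\sqrt{P_1+P_2}\,Z$ is the only probability measure with moments $(m_{k,0,0})_{k\ge0}$.
\end{theorem}

\begin{remark}[Comparison with \cite{Deb}]
These statements contain Theorems 2.1 and 2.2 of \cite{Deb}. Assumption 2.1 there asks that $\tau_N(\lambda):=N^{-1}\sum_ic_i^2\mathbf 1(|c_i|\ge\lambda)$ satisfy $\lim_{\lambda\to\infty}\limsup_N\tau_N(\lambda)=0$. It implies our Assumption \ref{as:weights}, since
\[
N^{-1}\sum_ic_i^2\le\lambda^2+\tau_N(\lambda)\qquad\text{and}\qquad\eps_N^2\le\lambda^2/N+\tau_N(\lambda).
\]
Assumption 2.2 there requires bounds like \eqref{eq:smooth} for arrays $Q_{N,k}$ of every order $k\ge2$, and also after an arbitrary further set $\widetilde{\mathcal S}$ of coordinates has been set to $b_0$. Our Assumption \ref{as:smooth} is the case $k\in\{2,3\}$, $\widetilde{\mathcal S}=\emptyset$. Assumption \ref{as:scale} is the same in both papers.
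\end{remark}

\begin{remark}[Order of the error]
The term $\eps_N$ in \eqref{eq:rate} cannot be improved in general. Take independent uniform signs, $g(x)=x$ and $c_i=\eta=1$, so that $U_N+V_N=1$. For $\varphi(x)=\cos(\pi\sqrt N x)/(\pi\sqrt N)$, the left side of \eqref{eq:rate} equals $|(-1)^N-e^{-\pi^2N/2}|\,\eps_N/\pi$.
\end{remark}

\section{How much smoothness is needed?}\label{sec:smooth}

In this section $\B=[-1,1]$, $b_0=0$, $g(x)=x$, and the spins take the values $\pm1$. In an Ising model with symmetric coupling matrix $A_N$ (zero on the diagonal) and field $B$, we have $t_j=\tanh(\sum_iA_N(j,i)\si_i+B)$. Since $|\tanh'|,|\tanh''|\le1$, we may take
\[
Q_{N,2}(j,i)=|A_N(j,i)|,\qquad Q_{N,3}(j,i,l)=|A_N(j,i)A_N(j,l)|,
\]
as observed in \cite[Section 2]{Deb}. So Assumption \ref{as:smooth} holds whenever $A_N$ has bounded absolute row sums, and there are no higher differences to check.

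The statistics $T_N,U_N,V_N$ involve only $t_j$ and $\De_it_j$, so one may ask whether the second differences matter at all. They do.

\begin{prop}\label{prop:example}
Let $c_i=1$, and let $\PP_N(\si)$ be proportional to $\exp\big(\frac12\cos(N^{-1/2}\sum_i\si_i)\big)$ on $\{-1,1\}^N$. Then $|\De_it_j|\le1/(2N)$, and $U_N+V_N\ge1/4$ for all large $N$. However, $T_N/\sqrt{U_N+V_N}$ converges weakly to a law other than $N(0,1)$.
\end{prop}

\section{Discussion and proof overview}\label{sec:overview}

Write $T_N=\sum_iw_i\xi_i$, with $w_i=c_i/\sqrt N$ and $\xi_i=g(\si_i)-t_i$. Conditional centering means that $\E[\xi_iF]=0$ for every bounded $F$ that does not depend on $\si_i$. We use this fact once.

\paragraph{Road map and main ideas.}
\begin{enumerate}
\item \textbf{An exact identity.} We choose $D_i$ so that $T_N-D_i$ does not depend on $\si_i$ and $\sum_iw_i\xi_iD_i$ \emph{equals} $U_N+V_N$. The more obvious choice $D_i=\De_iT_N$ would leave a remainder, to be removed by a separate concentration estimate.
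\item \textbf{The scale moves slowly.} The sum $\sum_i(|\De_iU_N|+|\De_iV_N|)$ is bounded (Lemma \ref{lem:bound}). This is the only place where second differences enter.
\item \textbf{Integration by parts.} Taylor's formula now gives (Proposition \ref{prop:ibp})
\[
\E\big[T_Nf(T_N,U_N,V_N)\big]=\E\big[(U_N+V_N)\,\partial_xf(T_N,U_N,V_N)\big]+O(\eps_N).
\]
Polynomial $f$ yields Theorem \ref{thm:mixture}. A rescaled solution of Stein's equation yields Theorem \ref{thm:pivot}.
\end{enumerate}

\paragraph{Related work.}
Removing one coordinate and expanding is the basic step of Stein's method \cite{Stein}. Comets and Jan\v{z}ura \cite{CJ} applied that method to conditionally centered fields with finite neighborhoods, and theirs is the closest earlier argument. The cancellation $\E[\xi_iF]=0$ also drives each splitting step in \cite[Proposition B.1]{Deb}. If $I$ is an independent uniform index, then $(T_N,\,T_N-D_I,\,-Nw_I\xi_I)$ is a Stein coupling in the sense of Chen and R\"ollin \cite{CR}. Their normal approximation bounds ask, in effect, that the resulting variance proxy concentrate, which $U_N+V_N$ need not do. Deriving mixed Gaussian limits from integration by parts with a random variance is an idea from Malliavin calculus; see \cite{NN,NNP} for Wiener space and \cite{Herry} for Poisson space. What we add is the choice of $D_i$ and the observation in step 2, which make this scheme work for dense fields.

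\appendix

\section{Proof of Main Result}\label{app:main}

Assumptions \ref{as:weights} and \ref{as:smooth} are in force, and we drop the subscript $N$ from $T,U,V,Q_2,Q_3$. Put $w_i=c_i/\sqrt N$, $g_i=g(\si_i)$ and $\xi_i=g_i-t_i$. Then $|\xi_i|\le2$, $|w_i|\le\eps_N\le\sqrt K$, $\sum_iw_i^2\le K$, and
\[
T=\sum_iw_i\xi_i,\qquad U=\sum_iw_i^2(g_i^2-t_i^2),\qquad V=-\sum_{i\ne j}w_iw_j\,\xi_i\,\De_it_j.
\]
For fixed $N$ these are bounded functions of $\si$, so all expectations below exist. Define
\[
D_i:=w_i(g_i+t_i)-\sum_{j\ne i}w_j\De_it_j.
\]
Substituting this definition gives the two identities on which the proof rests:
\begin{equation}\label{eq:key}
T-D_i=-2w_it_i+\sum_{j\ne i}w_j(g_j-t_j^i),\qquad\qquad\sum_iw_i\xi_iD_i=U+V.
\end{equation}
The first shows that $T-D_i$ does not depend on $\si_i$.

\subsection{Two preparatory results}

\begin{lemma}\label{lem:bound}
With $M:=23K^3$, almost surely
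\[
|U|+|V|+\sum_i\big(D_i^2+|\De_iU|+|\De_iV|\big)\le M.
\]
\end{lemma}

\begin{proof}
Since $2|w_iw_j|\le w_i^2+w_j^2$,
\begin{equation}\label{eq:quad}
\sum_{i,j}|w_iw_j|\,Q_2(j,i)\le K^2,\qquad\sum_{i,j,l}|w_iw_j|\,Q_3(j,i,l)\le K^2.
\end{equation}
Hence $|U|\le K$ and $|V|\le2K^2$. By the Cauchy--Schwarz inequality,
\[
\sum_iD_i^2\le8K+2\sum_i\Big(\sum_j|w_j|Q_2(j,i)\Big)^2\le8K+2K\sum_{i,j}w_j^2Q_2(j,i)\le8K+2K^3.
\]
Separating the term $l=i$ from the others, we get $\sum_l|\De_l(g_i^2-t_i^2)|\le1+2K$ and $\sum_l|\De_l\xi_i|\le2+K$. The first of these gives $\sum_l|\De_lU|\le K(1+2K)$.

For $V$, let $i\ne j$ and use the product rule
\[
\De_l(\xi_i\,\De_it_j)=(\De_l\xi_i)\,\De_it_j+\xi_i^l\,\De_l\De_it_j.
\]
The factor $\De_l\De_it_j$ equals $\De_it_j$ if $l=i$, vanishes if $l=j$, and is otherwise at most $Q_3(j,i,l)$ in absolute value. As $|\xi_i^l|\le2$,
\[
\sum_l|\De_l(\xi_i\,\De_it_j)|\le(4+K)\,Q_2(j,i)+2\sum_lQ_3(j,i,l).
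\]
By \eqref{eq:quad}, $\sum_l|\De_lV|\le(6+K)K^2$. The five bounds add up to $10K+10K^2+3K^3\le M$.
\end{proof}

\begin{prop}\label{prop:ibp}
Let $f=f(x,u,v)$ belong to $C^2(\R^3)$. Suppose that, for some $L,r\ge0$, its first and second partial derivatives are at most $L(1+|x|)^r$ in absolute value on $\R\times[-M,M]^2$. Then
\begin{equation}\label{eq:ibp}
\Big|\E\big[Tf(T,U,V)-(U+V)\,\partial_xf(T,U,V)\big]\Big|\le C L\,\eps_N,
\end{equation}
where $C$ depends only on $K$ and $r$.
\end{prop}

\begin{proof}
The variable $f(T-D_i,U^i,V^i)$ does not depend on $\si_i$, so its product with $\xi_i$ has mean zero. By \eqref{eq:key}, the expectation in \eqref{eq:ibp} therefore equals $\sum_iw_i\E[\xi_iR_i]$, where
\[
R_i:=f(T,U,V)-f(T-D_i,U^i,V^i)-D_i\,\partial_xf(T,U,V).
\]
By Lemma \ref{lem:bound}, $|D_i|\le M$, and both $(U,V)$ and $(U^i,V^i)$ lie in $[-M,M]^2$. Add and subtract $f(T-D_i,U,V)$. Taylor's formula in $x$ and the mean value theorem in $(u,v)$ then give
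\[
|R_i|\le L(1+M+|T|)^r\big(D_i^2+|\De_iU|+|\De_iV|\big).
\]
Since $|w_i\xi_i|\le2\eps_N$, Lemma \ref{lem:bound} shows that the left side of \eqref{eq:ibp} is at most
\begin{equation}\label{eq:prelim}
2ML\,\eps_N\,\E(1+M+|T|)^r.
\end{equation}
It remains to bound the moments of $T$. For an integer $n\ge1$, apply the bound \eqref{eq:prelim} to $f=x^{2n-1}$ with $r=2n-2$. As $|U+V|\le M$ and $\eps_N\le\sqrt K$, we obtain $\E T^{2n}\le C_{K,n}(1+\E T^{2n-2})$. By induction, $\E T^{2n}$ is bounded in terms of $K$ and $n$ alone, and \eqref{eq:ibp} follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm:pivot} and \ref{thm:mixture}}

\begin{proof}[Proof of Theorem \ref{thm:mixture}]
Let $p$ be a polynomial in two variables and let $k\ge1$. Proposition \ref{prop:ibp} with $f=x^{k-1}p(u,v)$ gives
\[
\E[T^kp(U,V)]=(k-1)\,\E[T^{k-2}(U+V)\,p(U,V)]+O(\eps_N),
\]
where the first term on the right is zero if $k=1$. Iterating, we find for all $k\ge0$ that
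\[
\E[T^kp(U,V)]=\E[Z^k]\;\E\big[(U+V)^{\lfloor k/2\rfloor}p(U,V)\big]+O(\eps_N).
\]
By Lemma \ref{lem:bound}, $(U,V)$ lies in $[-M,M]^2$, and hence so does $(P_1,P_2)$. Assumption \ref{as:scale} thus lets us pass to the limit on the right, which proves \eqref{eq:moments}.

Taking $k=2$ and replacing $p$ by $p^2$, we get
\[
\E\big[(P_1+P_2)\,p(P_1,P_2)^2\big]=\lim_{N\to\infty}\E\big[T^2p(U,V)^2\big]\ge0.
\]
By the Weierstrass theorem, the left side is also non-negative for the continuous function $p(u,v)=\min(u+v,0)$. This forces $P_1+P_2\ge0$ almost surely.

The numbers $m_{k,k_1,k_2}$ are therefore the joint moments of $(\sqrt{P_1+P_2}\,Z,P_1,P_2)$. Every linear combination of these three variables has an everywhere finite moment generating function, because $P_1$ and $P_2$ are bounded. Such a law is determined by its moments, and convergence of moments to it implies weak convergence \cite[Theorems 30.1 and 30.2]{Bill}. The Cram\'er--Wold device completes the proof.
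\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pivot}]
We use the following standard fact \cite[Lemma 2.4]{CGS}. If $\varphi\in C^1(\R)$ and $|\varphi'|\le1$, then Stein's equation
\[
h'(y)-yh(y)=\varphi(y)-\E\varphi(Z)
\]
has a solution $h\in C^2(\R)$ with $|h|,|h'|,|h''|\le2$.

Fix $\psi\in C^2(\R)$, depending only on $\eta$, with $\psi(s)=s^{-1/2}$ for $s\ge\eta$. Put $S=U+V$, $Y=T\psi(S)$ and
\[
f(x,u,v)=\psi(u+v)\,h\big(x\,\psi(u+v)\big).
\]
By the chain rule, $f$ satisfies the hypothesis of Proposition \ref{prop:ibp} with $r=2$ and with $L$ depending only on $K$ and $\eta$. Since $Tf(T,U,V)=Yh(Y)$ and $\partial_xf(T,U,V)=\psi(S)^2h'(Y)$,
\[
\E\varphi(Y)-\E\varphi(Z)=\E\big[h'(Y)-Yh(Y)\big]=\E\big[(1-S\psi(S)^2)\,h'(Y)\big]+O(\eps_N),
\]
with an implied constant depending only on $K$ and $\eta$. The factor $1-S\psi(S)^2$ is bounded in terms of $K$ and $\eta$, because $|S|\le M$, and it vanishes on $\{S\ge\eta\}$. On that same event $Y=T/\sqrt{S\vee a}$, so replacing $Y$ by $T/\sqrt{S\vee a}$ changes $\E\varphi(Y)$ by at most $2\PP_N(S<\eta)$. This proves \eqref{eq:rate}.

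The last assertion follows because $a_N\le\eta$ for large $N$, and the test functions $\varphi$ determine weak convergence.
\end{proof}

\section{Proof of auxiliary results}\label{app:aux}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Put $\delta=N^{-1/2}$ and $X_N=\delta\sum_i\si_i$. Since $\cos(y+\delta)-\cos(y-\delta)=-2\sin\delta\sin y$,
\[
t_j=\theta(X_N-\delta\si_j),\qquad\text{where}\quad\theta(y):=-\tanh\big(\tfrac12\sin\delta\,\sin y\big).
\]
We use this formula to define $t_j$ on all of $[-1,1]^N$. As $|\theta'|\le\delta/2$, we have $|\De_it_j|\le\delta^2/2=1/(2N)$. Uniformly in $y$, $\theta(y)=-\frac\delta2\sin y+O(\delta^3)$ and $\theta'(y)=-\frac\delta2\cos y+O(\delta^3)$. Hence, uniformly in $\si$ and $i\ne j$,
\[
t_j=-\tfrac\delta2\sin X_N+O(\delta^2),\qquad t_j^i-t_j=\tfrac{\delta^2}2\si_i\cos X_N+O(\delta^3).
\]
Inserting these in \eqref{eq:T} and \eqref{eq:UV} gives
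\[
T_N=X_N+\tfrac12\sin X_N+O(\delta),\qquad U_N+V_N=1+\tfrac12\cos X_N+O(\delta).
\]
In particular $U_N+V_N\ge1/4$ for large $N$.

The measure $\PP_N$ is the uniform measure reweighted by a bounded continuous function of $X_N$. By the classical CLT, $X_N\wto X$, where $X$ has density proportional to $\exp(-x^2/2+\frac12\cos x)$. Therefore
\[
\frac{T_N}{\sqrt{U_N+V_N}}\wto Y:=\frac{X+\frac12\sin X}{\sqrt{1+\frac12\cos X}}.
\]
The set $\{x\ge1:\cos x\le-1/2\}$ has infinite Lebesgue measure, and $Y^2\ge\frac43(X-\frac12)^2$ when $X$ belongs to it. Since $\frac25\cdot\frac43>\frac12$, it follows that $\E e^{2Y^2/5}=\infty$. But $\E e^{2Z^2/5}<\infty$, so $Y$ is not standard normal.
\end{proof}

\end{document}
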